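# 0-efficient triangulations without irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaco and Rubinstein proved that orientable, irreducible, ∂-irreducible 3-manifolds other than ℝP³ have 0-efficient triangulations. We remove both irreducibility hypotheses. Every compact orientable 3-manifold without sphere boundary components, except ℝP³, has a triangulation in which all inessential normal spheres and all trivial normal discs are vertex-linking. For closed manifolds it can be constructed from any given triangulation with a linear increase in size. This answers two questions from their paper. We also show that there are always infinitely many such triangulations, which proves their conjecture that a manifold with one 0-efficient triangulation has infinitely many.

## 1. Introduction

Manifolds are compact, orientable and piecewise linear. Triangulations are collections of tetrahedra with affine face pairings, as in [JR1].

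A sphere is *inessential* if it bounds a ball. A properly embedded disc is *trivial* if it is parallel into the boundary. A triangulation is *0-efficient* if all its normal spheres (closed case) or normal discs (bounded case) are vertex-linking. It is *minimal-vertex* if it has one vertex (closed case), or one vertex on each boundary component and no others (bounded case).

### Previous results

**Theorem JR** ([JR1, Theorems 5.5, 5.14, 5.17 and Propositions 5.1, 5.15]). *Let X be connected, irreducible and ∂-irreducible, and not S³, B³ or ℝP³. Then X has a 0-efficient triangulation. Any such triangulation is minimal-vertex, and all its normal spheres and discs are vertex-linking. If X is closed and not L(3,1), one can be constructed from any triangulation without increasing the number of tetrahedra.*

Burton [Bu] extended the closed case to non-orientable P²-irreducible manifolds. The annular-efficient and boundary-efficient triangulations of [JR3, BJR] control further surfaces, but still require irreducibility and ∂-irreducibility. Barchechat [Ba] constructed small one-vertex triangulations of connected sums, without excluding inessential normal spheres. Fominykh and Martelli [FM] excluded a larger class of spheres from minimal triangulations of irreducible manifolds; we use their theorem in §5.

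Jaco and Rubinstein left the following problems open.

* **Existence** ([JR1], end of §5.2). Does every closed orientable 3-manifold have a triangulation in which every inessential normal sphere is vertex-linking? Does every bounded one have a triangulation with no inessential normal spheres, in which every trivial normal disc is vertex-linking? They report a positive answer for handlebodies.
* **Abundance** ([JR1], start of §5.1). They conjecture that a manifold with a 0-efficient triangulation has infinitely many. They prove this for S³ and lens spaces other than ℝP³, using one-vertex layered triangulations [JR2]. They also state it when some 0-efficient triangulation contains a layered solid torus.

To my knowledge, neither problem has been solved in general.

### New results

As in [JR1, §5.2], we exclude sphere boundary components.

**Theorem A.** *Let M ≠ ℝP³ be a compact connected orientable 3-manifold with no sphere in its boundary. Then M has a minimal-vertex triangulation such that:*

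1. *every inessential normal sphere and every trivial normal disc is vertex-linking;*
2. *two disjoint normal spheres or discs that are parallel through a product region containing no vertex are normally isotopic.*

*If M ≠ S³ is closed and is given by a triangulation with t tetrahedra, such a triangulation can be constructed algorithmically with at most*

$$t+4(k-1)+2s\ \le\ 7t+2$$

*tetrahedra. Here k is the number of prime summands of M, and s of them are S²×S¹ or L(3,1).*

For irreducible, ∂-irreducible M, property (1) is 0-efficiency, and for k = 1, s = 0 the bound is that of Theorem JR. If ∂M ≠ ∅ there is no interior vertex, so (1) excludes all inessential normal spheres.

The exception is necessary. Every triangulation of ℝP³ contains a normal sphere that is not vertex-linking [JR1, Proposition 5.1], and every sphere in ℝP³ bounds a ball.

**Theorem B.** *Every M as in Theorem A has infinitely many minimal-vertex triangulations satisfying (1).*

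*Suppose M has a closed irreducible summand other than S³, ℝP³ and L(3,1). Then there is t₀ such that, for every n ≥ 0, M has at least*

$$\frac{3^n}{24\,(t_0+2n)}$$

*non-isomorphic minimal-vertex triangulations with t₀+2n tetrahedra satisfying (1) and (2). If M is closed and irreducible, t₀ is the number of tetrahedra in a minimal triangulation.*

Crushing, the method of [JR1], may undo connected sums, so we instead reassemble M from its pieces. The key is an inequality for simply connected submanifolds with normal frontier. It implies (1) and (2), and every step of the reassembly preserves it. The language of simple polyhedra, the lune move and the V-move come from Matveev [Ma], and layering comes from [JR2]. We use the Poincaré conjecture freely.

## 2. Lean skeleta

### Skeleta and normal surfaces

In §§2–3, M may be disconnected. A compact polyhedron P ⊂ M is *simple* if (M,P) is locally modelled on a triangulated 3-manifold with its dual 2-skeleton. It is stratified into:

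* *nodes*, locally dual to tetrahedra;
* *seams*, which are arcs or circles of triple points, locally dual to triangles;
* *regions*, locally dual to edges.

Write Sing P for the union of the nodes and seams. We regard a region as a compact surface whose boundary runs along Sing P and ∂M. It need not be a disc.

Let N be a regular neighbourhood of P. We call P a *skeleton* if each component of the closure of M∖N is a ball that either misses ∂M or meets it in one disc. These balls are the *chambers*. The inclusion P → M then induces isomorphisms on π₀ and π₁. The dual 2-skeleton of a triangulation is a skeleton, with one chamber for each vertex.

The neighbourhood N consists of an interval bundle over each region, a bundle of truncated triangles over each seam, and a truncated tetrahedron about each node. Let U(P) be the union of the pieces of the last two kinds.

A surface F ⊂ N is *normal* if it is transverse to the interval fibres, meets the truncated triangles in normal arcs, and meets the truncated tetrahedra in normal triangles and quadrilaterals. As usual, F is determined by its *weights*, the numbers of points in which it meets a fibre over each region. When P is dual to a triangulation, these are the ordinary normal surfaces.

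A normal surface cuts each truncated triangle into pieces, exactly one of which meets all three sides. The union of these pieces along a seam is the *centre* of that seam.

### The inequality

A compact codimension-zero submanifold B ⊂ M is *admissible* if:

* its frontier is a normal surface whose components are spheres or discs;
* each component of B is simply connected.

Two seams whose centres lie in B are *linked* if some path in B joining their centres is homotopic in M, relative to its endpoints, to a path in U(P). This is an equivalence relation. Define:

* f(B), the number of components of the frontier of B;
* b(B), the number of components of B;
* v(B), the number of chambers in B;
* g(B), the number of linking classes of seams whose centres lie in B.

Put

$$d(B)=f(B)-2b(B),\qquad \sigma(B)=d(B)+v(B)-g(B).$$

These quantities are additive over the components of B.

**Definition.** A skeleton is *lean* if σ(B) ≥ 0 for every admissible B. A triangulation is lean if its dual skeleton is.

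**Observation 2.1.** Suppose P is connected, Sing P ≠ ∅, and B is admissible with g(B) = 0. Then B contains no centre. It therefore meets the truncated triangles and tetrahedra only in corner pieces and in pieces between parallel normal arcs or discs. Pieces of these two kinds are never adjacent. Hence each component of B is one of the following:

* a chamber with a collar, cut off by a normal copy of the chamber's frontier;
* an interval bundle whose fibres join parallel normal pieces.

**Lemma 2.2.** *A lean minimal-vertex triangulation satisfies (1) and (2).*

*Proof.* Let B be a ball cut off by an inessential normal sphere or a trivial normal disc. Then f = b = 1 and v ≤ 1, so

$$0\le\sigma(B)=v-1-g.$$

Thus v = 1 and g = 0. By Observation 2.1, the frontier is vertex-linking.

For a product region as in (2) we have f = 2, b = 1 and v = 0, so g = 0. Observation 2.1 gives the normal isotopy. ∎

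### Nested tubes

Let γ be an arc in the interior of M that meets a surface F transversely in the successive points

$$x_r,\dots,x_1,\ y_1,\dots,y_r,$$

with endpoints x_r and y_r. Join x_j to y_j by a tube following γ, with the j-th tube running inside the (j−1)-st. We say that the resulting surface F′ is obtained from F by *r nested tubes*. The *middle segment* is the part of γ between x₁ and y₁. We also allow γ ⊂ ∂M, in which case we use half-tubes, that is, bands.

Let ε(r) ∈ {0,1} be the parity of r.

**Lemma 2.3.** *Suppose F′ consists of spheres and discs and is the frontier of a submanifold B′ with simply connected components. Then the same holds for F and a submanifold B that agrees with B′ away from γ. Moreover,*

$$d(B')=\begin{cases}d(B)-\varepsilon(r)&\text{if the middle segment lies in }B,\\ d(B)+\varepsilon(r)&\text{otherwise.}\end{cases}$$

*Proof.* Compress, or ∂-compress, the tubes from the innermost outwards. Each step turns one sphere or disc into two, so f rises by one.

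If the compressing disc lies in the current submanifold, it splits a simply connected component into two simply connected components, and d falls by one. Otherwise a ball is attached along an annulus or a disc. This preserves b and simple connectivity, so d rises by one.

The two cases alternate. The last step is of the second kind exactly when the middle segment lies in B. ∎

For r = 0 we take F′ = F, and the formula remains true. Note also that a path in B with endpoints away from γ can be pushed off γ, and hence into B′.

## 3. Operations that preserve leanness

### Joins

Let C₁ and C₂ be distinct chambers. Form a manifold M′ in one of two ways.

* If at least one of them misses ∂M, remove a small open ball from each and glue the resulting spheres.
* If both meet ∂M, glue a small disc in C₁∩∂M to one in C₂∩∂M.

The two chambers combine into a submanifold W ⊂ M′ with two frontier components. Choose an unknotted arc γ₀ in W joining these components, lying in ∂M′ in the second case. Its ends should lie on distinct fibres over regions R₁ and R₂, where R₁ = R₂ is allowed.

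Push small discs (half-discs in the second case) of R₁ and R₂ along γ₀ until they coincide. The result is a skeleton P′ of M′, called a *join*. It has no new node. It has one new region, the common disc, and one new seam, the frontier of that disc. The chambers C₁ and C₂ are replaced by one chamber C′, obtained by drilling γ₀ out of W.

**Lemma 3.1.** *If P is lean, so is P′.*

*Proof.* Let B′ be admissible for P′, with frontier F′. The old regions remain connected, so the weights of F′ on them define a normal surface F for P.

In a cross-section of the new seam, let r be the number of normal arcs cutting off the corner between R₁ and R₂. This corner faces C′. The surface F′ is obtained from F by r nested tubes along γ₀, extended along fibres at its ends.

Lemma 2.3 gives B″ ⊂ M′ with frontier F. Undoing the gluing gives an admissible B ⊂ M.

Old seams that are linked for B remain linked for B′. Indeed, paths and homotopies can be pushed off the small balls or discs used in the gluing, and paths can then be pushed off the tubes.

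*Case 1: C′ ⊄ B′.* Then v(B′) = v(B) and d(B′) = d(B)+ε(r). The centre of the new seam lies in B′ exactly when r is odd, so g(B′) ≤ g(B)+ε(r).

*Case 2: C′ ⊂ B′.* The gluing sphere or disc separates the simply connected component of B″ that contains it. Hence d(B″) = d(B)+2, and

$$d(B')=d(B)+2-\varepsilon(r),\qquad v(B')=v(B)-1.$$

The new centre lies in B′ exactly when r is even, so g(B′) ≤ g(B)+1−ε(r).

In both cases σ(B′) ≥ σ(B) ≥ 0. ∎

### Stacks of flips

Let Q be a square with corners 1, 2, 3, 4 in cyclic order. Regard the tetrahedron 1234 as a *flip* from the diagonal 13 at the bottom to the diagonal 24 at the top. Dually, it is a simple polyhedron with one node in Q×[0,1]. It meets the bottom in the H-shaped tree H dual to the first triangulation of Q.

A *stack of length ℓ* consists of ℓ successive flips 13 → 24 → 13 → ⋯. Its *levels* are the ℓ+1 triangulated squares. A normal surface meets each level in *corner arcs* and in *crossing arcs*, the latter joining opposite sides of Q.

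In a single flip from 13 to 24, the normal discs are as follows.

* A triangle is the product of a corner arc with an interval.
* A quadrilateral of type 12|34 or 14|23 is the product of a crossing arc with an interval.
* A quadrilateral of type 13|24 is a *saddle*. It performs a band move along the diagonal 24, replacing corner arcs at 2 and 4 by corner arcs at 1 and 3.

Only one quadrilateral type occurs in a tetrahedron. This gives a dichotomy for normal surfaces in a stack.

**(X)** The bottom level has a crossing arc. Then the surface is a product throughout the stack. Every centre in the stack is joined to a bottom centre within the complement of the surface in the stack.

**(Y)** No level has a crossing arc, and all quadrilaterals are saddles. At each level the two centres lie in one complementary piece of the arcs, the *central piece*.

### Lunes and layerings

Let α be an arc in a region R, of one of two kinds:

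* **(L)** α lies in the interior of M, has its ends on seams, and does not separate R;
* **(∂)** α is an edge of the graph P∩∂M with distinct endpoints.

A neighbourhood of α in (M,P) is a *box* (Q×[0,1], H×[0,1]). The arc α is the central edge of H, at height ½ in case (L) and at height 1 in case (∂). In the latter case the top of the box lies in ∂M.

In case (L), the *lune move* replaces H×[0,1] by a stack of length 2. It cuts R along α and creates one disc region missing ∂M.

In case (∂), *layering* replaces H×[0,1] by a stack of length 1. It removes the component α from R∩∂M and creates one disc region meeting ∂M in one arc.

Neither move changes the topology of the other regions or of the chambers.

When a normal surface for P has no crossing arcs in the box, write Z for its central piece times [0,1]. Consider the following condition.

> **(†)** For every admissible B whose frontier has no crossing arcs in the box and which contains Z, the seams at the two ends of α are not linked.

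**Lemma 3.2.** *Condition (†) always holds in case (L). It holds in case (∂) if R∩∂M has a component other than α.*

*Proof.* There is a curve β ⊂ R that misses Sing P and meets α exactly once. It is closed in case (L), and in case (∂) it is an arc from α to another component of R∩∂M. Intersection with β defines a class in H¹(P;ℤ/2) = H¹(M;ℤ/2).

Join the two centres by a path in Z parallel to α. If the seams were linked, simple connectivity of the components of B would make this path homotopic into U(P), relative to its endpoints. This would give a null-homotopic loop meeting β once, which is impossible. ∎

If both ends of α lie on the same seam, (†) says that no such B exists.

**Lemma 3.3.** *If P is lean and (†) holds, then the skeleton P′ obtained by the lune move or layering along α is lean.*

*Proof.* Let B′ be admissible for P′, with frontier F′. In case (L), the arc systems at the top and bottom of the box agree, because R∖α is connected. In either case, replace F′ in the box by its bottom arc system times [0,1]. This gives a normal surface F for P.

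In situation (X), F′ = F. In situation (Y), let r be the number of saddles in the first flip. In case (L), the second flip has the same number of saddles and reverses the band moves. So in both cases F′ is obtained from F by r nested tubes along the diagonal 24, with middle segment in Z. Lemma 2.3 gives an admissible B with frontier F, and v(B) = v(B′).

The box is simply connected, and Sing P′ meets it in a connected set. Hence a path in the union of U(P) and the box, with endpoints in U(P′), is homotopic into U(P′). Each linking class for B therefore determines a single linking class for B′. The only seams not accounted for in this way are the two *new seams*, at the level just above the first flip.

In situation (X), each new centre is joined to an old one within the box. So g(B′) ≤ g(B), while d(B′) = d(B).

In situation (Y), both new centres lie in one central piece and contribute at most one class. This piece is separated from the bottom central piece by r sheets of F′.

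* If Z ⊄ B, then d(B′) = d(B)+ε(r) and g(B′) ≤ g(B)+ε(r).
* If Z ⊂ B, then d(B′) = d(B)−ε(r). By (†), the ends of α represent different classes for B. They represent the same class for B′, being joined in the bottom central piece. The new centres lie in B′ exactly when r is even. Hence

$$g(B')\le g(B)-1+(1-\varepsilon(r))=g(B)-\varepsilon(r).$$

In every case σ(B′) ≥ σ(B) ≥ 0. ∎

## 4. Proof of Theorem A

For S³, use the one-vertex, one-tetrahedron triangulation. It is 0-efficient [JR1, §5.1], which gives both (1) and (2). From now on M ≠ S³.

Call a skeleton of a connected manifold *reduced* if it has one chamber in the closed case, and one chamber at each boundary component and no others in the bounded case.

### Step 1. Four lean blocks

We use the following skeleta:

* **(a)** the dual of a 0-efficient triangulation of a manifold X as in Theorem JR;
* **(b)** ℝP² ⊂ ℝP³, with one chamber;
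* **(c)** an equatorial S² ⊂ S³, with two chambers;
* **(d)** an equatorial D² ⊂ B³, with two chambers.

In each block, every normal sphere or disc is a copy of the frontier of a chamber. In (a) and (b), such surfaces cut the manifold into collared chambers, product regions, and one further component. That component contains all the centres and carries the non-trivial fundamental group, so it is not part of an admissible submanifold.

Consequently, in all four blocks, each component of an admissible submanifold has g = 0 and f+v = 2. Thus σ = 0. The blocks are lean, and so are their disjoint unions.

### Step 2. A reduced lean skeleton of M

Blocks (a) and (b) are reduced. Joining the two chambers of (c) gives a reduced skeleton of S²×S¹. Joining the two chambers of (d) gives one of the solid torus. Throughout, we choose gluing maps with the orientations needed to obtain the stated manifold.

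Let Y be a bounded irreducible summand of M. It is not a ball, since ∂M contains no sphere. Cutting along discs expresses Y as a union of irreducible, ∂-irreducible manifolds, possibly balls, with 1-handles attached. Attach the handles one at a time.

* A handle joining a ball component to another component simply absorbs the ball.
* A handle with both feet on a ball turns it into a solid torus.
* Any other handle with feet on different boundary components is realised by a join.
* Any other handle with both feet on one boundary component is a boundary sum with a solid torus, and so is also realised by a join.

By induction, Y has a reduced skeleton made from blocks by joins.

Finally, form the connected sum of the prime summands. If one of the two manifolds being summed is closed, use one join. If both have boundary, take a copy of (c) and join one of its chambers to a chamber of each.

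We obtain a reduced skeleton P of M, and P is lean by Lemma 3.1. Since M ≠ ℝP³, either P is a block of type (a) or at least one join was made. So Sing P ≠ ∅.

### Step 3. From the skeleton to a triangulation

Since P is connected, every region meets Sing P. For each component S of ∂M, the complement of P∩S is a single disc, and S has positive genus. Hence P∩S is a connected trivalent graph, not a circle. It has no loop edge, because one side of such an edge would be the entire boundary of a complementary disc. In particular, every boundary circle of every region runs partly along a seam. These facts persist under our moves.

If a region R is not a disc, it contains a non-separating arc with ends on seams. Perform the lune move along it, which raises χ(R) by one. After

$$\sum_R\bigl(1-\chi(R)\bigr)\tag{4.1}$$

lune moves, all regions are discs. Next, while some region meets ∂M in more than one arc, layer along one of those arcs. This process also terminates. By Lemmas 3.2 and 3.3, the resulting skeleton P* is lean.

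The skeleton P* has a node. This is clear if a block of type (a) was used. Otherwise P has a region that is a punctured projective plane, a sphere with at least two holes, or a region meeting ∂M in at least two arcs. So at least one move was made.

Each region of P* meets Sing P* in a connected set, so Sing P* is connected. Every seam is therefore an arc with an end at a node. Every region is a disc meeting ∂M in at most one arc. Thus P* is dual to a triangulation of M, with one tetrahedron per node, face pairings given by the seams, and one vertex per chamber.

This triangulation is lean and minimal-vertex. Lemma 2.2 gives (1) and (2).

### Step 4. Size and algorithm

Let M be closed and given by a triangulation with t tetrahedra. The algorithm of [JR1, Theorem 5.9] decomposes M into copies of S³, S²×S¹, ℝP³ and L(3,1), together with summands carrying 0-efficient triangulations. Its proof shows that these triangulations have at most t tetrahedra in total.

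Discard the 3-spheres using 3-sphere recognition. Give each untriangulated L(3,1) its two-tetrahedron 0-efficient triangulation [JR1, §5.1].

Let s₁ be the number of S²×S¹ summands. Step 2 uses k−1+s₁ joins. In the sum (4.1), blocks (a) and (b) contribute 0, each block (c) contributes −1, and each join adds 2. So Step 3 makes 2(k−1)+s₁ lune moves, each adding two tetrahedra. The total is at most

$$t+2(s-s_1)+4(k-1)+2s_1=t+4(k-1)+2s.$$

The dual graph of the given triangulation shows that π₁(M) is generated by t+1 elements. By Grushko's theorem, s ≤ k ≤ t+1, which gives the bound 7t+2.

Steps 2 and 3 are effective. To orient the summands correctly, carry them out for each of the finitely many choices of orientations. Then enumerate sequences of Pachner moves from the given triangulation until one of the outputs appears. ∎

## 5. Proof of Theorem B

Steps 2 and 3 work with any reduced lean skeleta of the pieces, and they never remove nodes. We use this repeatedly.

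### 5.1. The exponential bound

A *generalised normal surface* meets the faces in normal arcs and the tetrahedra in discs whose boundaries may have any length. These are the k-normal surfaces of [FM], with k arbitrary. Call a one-vertex triangulation of a closed manifold *rigid* if its only generalised normal sphere is the vertex link. Rigid triangulations are 0-efficient.

**Theorem FM** ([FM, Theorem 1]). *A minimal triangulation of a closed irreducible 3-manifold other than S³, ℝP³ and L(3,1) is rigid.*

Such a triangulation has one vertex by [JR1, Theorem 6.1].

A tetrahedron can be regarded as a flip in three ways, one for each pair of opposite edges. A *V-move* replaces this flip by a stack of length 3. It adds two tetrahedra and no vertices.

**Lemma 5.1.** *V-moves preserve rigidity.*

*Proof.* Let T be rigid, let T′ be the result of a V-move, and let S′ be a generalised normal sphere in T′. Work in the dual picture, where the move takes place in a box Q×[0,1].

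Remove the part of S′ in the box, and cap the resulting curves with disjoint discs in the box. This gives a generalised normal surface S in T, all of whose components are spheres. So S consists of m copies of the vertex link. In particular, S′ meets each side of the box in 2m vertical lines.

Since the four side weights are equal, no level has crossing arcs. Each level has some number q of arcs at each of the corners 1 and 3, and 2m−q arcs at each of the corners 2 and 4. At the top and bottom, q = m.

On each side, label the vertical lines 1, …, 2m, starting from corner 1 or corner 3. Every arc at every level joins equal labels. The four lines labelled j are paired around corners 1 and 3 if j ≤ q, and around corners 2 and 4 otherwise. Thus the part of S′ in the box is a disjoint union of surfaces S_j, one for each label.

Suppose the pairing for label j changes between two consecutive levels. The four arcs and four vertical segments there form a single curve, which bounds a disc of S′. Hence S_j is connected.

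The boundary of S_j consists of two curves. They bound two triangles in the *same* copy L of the vertex link in S. The part of L outside the box is a connected surface contained in S′. So either boundary curve of S_j is non-separating in S′, a contradiction.

Therefore q = m at every level, and S′ is the vertex link. ∎

Let X be a closed irreducible summand of M other than S³, ℝP³ and L(3,1). Use a minimal triangulation of X as a block in §4. Perform all joins and moves outside a small ball about one of its nodes, and let t₀ be the number of tetrahedra in the output. If M = X, no joins or moves are needed.

Label the vertices of the tetrahedron at this node. Perform n V-moves, the first on this tetrahedron and each later one on the middle tetrahedron of the preceding stack. There are 3ⁿ sequences of choices.

These moves take place inside the small ball and preserve the topology of the old regions, so they commute with the construction of §4. By Theorem FM and Lemma 5.1, they keep the block 0-efficient. Each sequence therefore gives a lean minimal-vertex triangulation of M with t₀+2n tetrahedra.

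The sequence can be recovered from the triangulation together with its last middle tetrahedron and that tetrahedron's vertex labels. Indeed, this tetrahedron shares two faces with each of two distinct neighbours. That partition of its faces identifies the last choice, and we may undo the move and continue.

A triangulation with t₀+2n tetrahedra has 24(t₀+2n) labelled tetrahedra. So each isomorphism class arises from at most that many sequences, which proves the stated bound.

It remains to find infinitely many triangulations in the other cases.

### 5.2. Manifolds with boundary

If ∂M ≠ ∅, Step 2 uses a piece X that is either a solid torus or a bounded block of type (a). By §4, X has a lean minimal-vertex triangulation. It suffices to show that any such triangulation admits a layering that preserves leanness, since we can then iterate.

We use two standard facts [JR2, §§3–4].

* A null-homotopic normal simple closed curve in a one-vertex triangulation of a closed surface is the vertex link.
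* On the one-vertex boundary of a solid torus, the normal meridian is unique. Its three edge weights have the form p, q, p+q and are not all zero.

Choose an edge e on a component S of ∂X. If X is a solid torus, choose e so that the meridian has different weights on the other two edges.

Let B be admissible, with frontier F, and suppose F has no crossing arcs in the square about e. Then all curves of F∩S are null-homotopic in S. This is immediate if X is ∂-irreducible. For a solid torus, the absence of crossing arcs forces the other two edges to have equal weights, which excludes meridians.

These curves are therefore vertex links. The central piece of the square lies in a component of S∖F that is S minus a disc, and this component contains a loop that is essential in X. So Z ⊄ B. Condition (†) holds vacuously, and Lemma 3.3 shows that layering along e preserves leanness.

### 5.3. The remaining closed manifolds

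By [JR2], both S³ and L(3,1) have infinitely many one-vertex 0-efficient triangulations. This settles M = S³. Using those of L(3,1) as blocks settles every M with an L(3,1) summand.

We are left with M ≠ ℝP³ a connected sum of copies of ℝP³ and S²×S¹. We claim that Step 3 can be ordered so that the last lune arc α has both ends on one seam.

Choose the region R coming from one block of type (b) or (c), and first make all other regions discs.

* In type (b), connect the boundary circles of R by lune moves until R is a Möbius band. The ends of a non-separating arc can then be slid onto one seam.
* In type (c), two boundary circles of R run along the seam created by joining the block's two chambers. Connect every other boundary circle to the first of these. This leaves an annulus whose boundary circles run along a common seam. Take α to be a spanning arc with both ends on that seam.

Let P be the lean skeleton just before the last move. By Lemma 3.2:

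> **(∗)** If the frontier of an admissible B for P has no crossing arcs in the box about α, then Z ⊄ B.

Insert in this box a stack of length 2n, for any n ≥ 1. All regions of the result are discs, so it is dual to a one-vertex triangulation T_n with at least 2n tetrahedra. We show that T_n satisfies (1).

Let S′ be a normal sphere in T_n bounding a ball B′. As in Lemma 3.3, its weights determine a normal surface F for P.

In situation (X), S′ = F. Leanness gives v(B′) = 1 and g(B′) = 0 for P. By Observation 2.1, F is a copy of the chamber's frontier. That surface has no crossing arcs, so this situation does not occur.

In situation (Y), record at each level the change, relative to the bottom, in the number of arcs at corner 1. This integer starts and ends at 0, and each saddle changes it by ±1.

Fix j, and suppose that u > 0 saddles move this integer between j−1 and j. They all involve the same four vertical lines. The part of S′ in the box containing those lines is connected, has two boundary circles, and has Euler characteristic 2−u. It is planar, so u = 2.

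The integer therefore makes at most one positive excursion, going monotonically up to some r and back. Likewise it makes at most one negative excursion, down to some −r′ and back. Thus S′ is obtained from F by r nested tubes along one diagonal and r′ nested tubes along the other. The two families lie at different heights, and both middle segments lie in Z.

Applying Lemma 2.3 twice gives an admissible B for P. By (∗), Z ⊄ B. Since B′ is a ball and there is only one chamber,

$$0\ \ge\ v(B')-1\ =\ d(B')+v(B')\ =\ \sigma(B)+g(B)+\varepsilon(r)+\varepsilon(r').$$

Every term on the right is non-negative. So B contains the chamber, g(B) = 0, and r and r′ are even.

By Observation 2.1, the component V of B containing the chamber is that chamber with a collar. It meets the box only in corner pieces. Since r and r′ are even and Z ⊄ B, the arcs carrying the tubes meet B only in segments between parallel corner arcs. They therefore miss V.

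Hence V is a component of B′. Since B′ is connected, B′ = V, and S′ is the vertex link. This completes the proof of Theorem B. ∎
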